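\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Pointwise Sparsification for Diversification and Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cD$ be a family of sets of size at most $\ell$, accessible only through oracles. Kumabe (ESA 2025) gave FPT oracle algorithms, with parameters $k+\ell$ and $k+d$, for choosing $k$ members of $\cD$ at pairwise Hamming distance at least $d$, for the max-sum variant, and for $k$-center and $k$-sum-of-radii clustering of $\cD$.

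This paper gives a short proof of these results. The main observation is that a single maximizer of a random $\pm1$ weight function meets any $k$ simultaneously satisfiable distance lower bounds, each at most $d$, with probability at least $2^{-k(d+1)}$. Independent samples can therefore replace the whole sparsifier construction for the parameter $k+d$. Diversification then needs no extension oracle, and the dependence on the parameters falls from triply exponential to exponential in a polynomial. For the parameter $k+\ell$, a standard search tree replaces the samples. We also show that the clustering part of the $k+\ell$ theorem is false with the oracle named in its statement, and we prove it with the oracles that the original argument uses.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A user who cannot state an exact objective may be better served by a few varied solutions than by one optimum. Baste et al.~\cite{baste2022,baste2019} began the parameterized study of such requests.

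Let $U$ be a finite set, $k\geq1$ and $d\geq0$ integers, and $\cD\subseteq2^U$ an implicitly given family. Write $[k]:=\{1,\dots,k\}$, $\ell:=\max_{D\in\cD}|D|$, and $\cB(C,r):=\{Z\subseteq U:|Z\sd C|\leq r\}$. We consider four problems.

\begin{quote}
\textbf{Max-Min (Max-Sum) Diversification:}
Decide whether one can choose $D_1,\dots,D_k\in\cD$ so that the minimum (the sum) of the distances $|D_i\sd D_j|$, $i<j$, is at least $d$.
\end{quote}

\begin{quote}
\textbf{$k$-Center ($k$-Sum-of-Radii) Clustering:}
Decide whether $\cD$ can be covered by $k$ balls $\cB(D_i,r_i)$, with $D_i\in\cD$ and $r_i\in\mathbb{Z}_{\geq0}$, so that the maximum (the sum) of the radii is at most $d$.
\end{quote}

Kumabe~\cite{kumabe} treated all four problems by two general theorems, which unify many algorithms for particular families $\cD$. Our purpose is to simplify their proofs. All statements and numbers quoted from~\cite{kumabe} refer to its arXiv version.

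\subsection{Our Results}

We use the three oracles of~\cite{kumabe}. When several answers are valid, an oracle may give any of them.

\begin{quote}
\textbf{$(-1,1)$-Optimization Oracle:}
Given $w\in\{-1,1\}^U$, it outputs a member $D$ of $\cD$ of largest weight $w(D):=\sum_{e\in D}w_e$.
\end{quote}

\begin{quote}
\textbf{Exact Extension Oracle:}
Given $C\in\cD$, an integer $r\geq0$, and disjoint $X,Y\subseteq U$, it outputs some $D\in\cD$ with $|D\sd C|=r$ and $X\subseteq D\subseteq U\setminus Y$, or $\bot$ if there is none.
\end{quote}

\begin{quote}
\textbf{Exact Empty Extension Oracle:}
Given an integer $r\geq0$ and $Y\subseteq U$, it outputs some $D\in\cD$ with $|D|=r$ and $D\subseteq U\setminus Y$, or $\bot$ if there is none.
\end{quote}

When $\ell$ is a parameter, it is part of the input. We assume $\cD\neq\emptyset$: the first oracle presupposes this, and the third can test it. Running times omit polynomial factors, and throughout the paper
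\[
q:=k(d+2).
\]
The next two theorems correspond to Theorems 1.1 and 1.2 of~\cite{kumabe}.

\begin{theorem}\label{thm:small}
All four problems have deterministic oracle algorithms that are FPT in $k+\ell$. They make at most $(\ell+1)^{k\ell+1}$ calls to the exact empty extension oracle, each with $r\leq\ell$ and $|Y|\leq k\ell$. The diversification algorithms use no other oracle. The clustering algorithms also call the exact extension oracle, with $r+|X|+|Y|\leq4\ell$.
\end{theorem}

\begin{theorem}\label{thm:large}
All four problems have randomized oracle algorithms that are FPT in $k+d$ and have one-sided error at most $1/3$. More precisely:
\begin{enumerate}
\item[(a)] Diversification takes time $2^{O(kq)}$ and $2^{O(q)}$ calls to the $(-1,1)$-optimization oracle. No other oracle is used.
\item[(b)] Clustering takes time $q^{O(q)}$ and $q^{O(q)}$ calls to the $(-1,1)$-optimization and exact extension oracles. Every call to the latter has $r+|X|+|Y|\leq2d$.
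\end{enumerate}
\end{theorem}

Theorem~\ref{thm:large} is stronger than its counterpart in~\cite{kumabe}, which needs the exact extension oracle for diversification too, with a bound of $2^{2^{2^{O(k+\log d)}}}$ calls.

Theorem~\ref{thm:small} departs from its counterpart in one respect. The statement in~\cite{kumabe} names only the exact empty extension oracle, even for clustering, but its proof also calls the exact extension oracle \cite[Lemma 2.6]{kumabe}. The statement has to be amended, because of the following.

\begin{proposition}\label{prop:counter}
No algorithm, deterministic or randomized with bounded error, solves either clustering problem if it accesses $\cD$ only through the exact empty extension oracle with $|Y|$ bounded by a function of $k+\ell$. This holds already for $k=1$ and $d=\ell=2$.
\end{proposition}

\subsection{Framework Overview}

Both kinds of problems require finding a member of $\cD$ that is far from a few given members. A \emph{demand} is a list of at most $k$ pairs $(F_i,z_i)\in\cD\times\{0,\dots,d+1\}$. A set $K$ \emph{meets} the demand if $|K\sd F_i|\geq z_i$ for all $i$. The demand is \emph{feasible} if some member of $\cD$ meets it.

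\begin{definition}[pointwise sparsifier]
A \emph{pointwise sparsifier of size $N$ and error $\delta$} is a procedure that outputs a family $\cK\subseteq\cD$ of at most $N$ sets, with the following guarantee. For each feasible demand fixed before a run, with probability at least $1-\delta$ over the random choices of that run, some member of $\cK$ meets the demand.
\end{definition}

This relaxes Kumabe's $(d+1)$-limited $k$-max-distance sparsifier, which is a single family that serves all feasible demands at once. For the parameter $k+d$, that family is built in several stages. Random weights give an approximate test for far sets. The test yields either many scattered sets or a cover of $\cD$ by large balls. Each ball is then translated to the origin and sparsified by a sunflower argument, and the results are merged.

We keep only the random weights. In \cite[Lemmas 4.4 and 4.5]{kumabe} they find a set at distance more than $2d$ from given sets, provided that one exists at distance more than $(4d+2)^22^{k-1}$. Our Lemma~\ref{lem:key} shows that \emph{no gap between the two distances is needed}. Hence a list of independent maximizers is already a pointwise sparsifier. This weaker object suffices because our algorithms pose only boundedly many demands and can draw a new list for each. All the later stages disappear.

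\subsection{Further Related Work}

Ashok et al.~\cite{ashok} gave a simpler and faster proof of the diversification part of Theorem~\ref{thm:small}, by branching on tuples of partial solutions. Their algorithm covers more diversity measures than ours and has a better running time. Baste, Robin, and Voge~\cite{brv} gave a related algorithm that uses a completion oracle. Both results take the solution size as a parameter, and neither gives Theorem~\ref{thm:large} or clustering. For the parameter $k+d$, Fomin et al.~\cite{fomin} treated matroid bases and perfect matchings, among other families, and Eiben, Koana, and Wahlstr\"om~\cite{eiben} gave an algebraic method. We know of no earlier proof of Theorem~\ref{thm:large}, even in qualitative form, other than that of~\cite{kumabe}. Random objectives are also used in practice as a heuristic for generating diverse solutions~\cite{whyhow}.

Several of our ingredients are borrowed. The replacement argument in Lemma~\ref{lem:div} adapts \cite[Lemma 2.1]{kumabe}. The comparison of weights with distances and the change of signs in Lemma~\ref{lem:key} come from \cite[Section 4.2]{kumabe}. Our clustering algorithm combines the closest string branching of Gramm, Niedermeier, and Rossmanith~\cite{gramm} with guessing the cluster of an uncovered point, as in B\u{a}doiu, Har-Peled, and Indyk~\cite{bhi}. The search tree in Section~\ref{sec:small} is the classical construction of representative families, which goes back to Monien~\cite{monien}.

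\subsection{Organization}

Section~\ref{sec:usage} solves the four problems with an arbitrary pointwise sparsifier. Sections~\ref{sec:small} and~\ref{sec:large}, which are independent of each other, construct the sparsifiers for Theorems~\ref{thm:small} and~\ref{thm:large}. Section~\ref{sec:counter} proves Proposition~\ref{prop:counter}.

\section{From Pointwise Sparsifiers to Diversification and Clustering}\label{sec:usage}

In this section, we fix a pointwise sparsifier of size $N$ and error $\delta$.

\subsection{Diversification}

Run the sparsifier $k$ times to obtain $\cK_1,\dots,\cK_k$, and test each of the at most $N^k$ tuples in $\cK_1\times\dots\times\cK_k$. This algorithm never accepts a no-instance.

\begin{lemma}\label{lem:div}
If a max-min or max-sum diversification instance has a solution, then $\cK_1\times\dots\times\cK_k$ contains one with probability at least $1-k\delta$.
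\end{lemma}
\begin{proof}
In both problems, a solution $(D_1,\dots,D_k)$ remains a solution under any change that decreases none of the numbers $\min(d,|D_i\sd D_j|)$. Start from a fixed solution and, for $i=1,\dots,k$ in turn, consider the demand
\[
\bigl(D_j,\ \min(d,|D_i\sd D_j|)\bigr)_{j\neq i}
\]
formed from the current tuple. It is met by $D_i$ and is determined before the $i$-th run. So with probability at least $1-\delta$ some member of $\cK_i$ meets it, and we replace $D_i$ by that member. If all $k$ replacements succeed, we end with a solution in the product.
\end{proof}

\subsection{Clustering}

We use the following fact, which is immediate from $|A\sd F|=|A|+|F|-2|A\cap F|$:
\begin{equation}\label{eq:closer}
\text{if $|A|=|B|$ and $|A\sd F|<|B\sd F|$, then $(A\cap F)\setminus B\neq\emptyset$.}
\end{equation}

The algorithm tries every vector of radii $(r_1,\dots,r_k)\in\{0,\dots,d\}^k$ that the problem allows. For each, it searches for the unknown centers $D_1,\dots,D_k$. A \emph{state} consists of a set $I\subseteq[k]$ and a triple $(C_i,s_i,P_i)$ for each $i\in I$, where $C_i\in\cD$. It records the guesses
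\begin{equation}\label{eq:guess}
|D_i\sd C_i|=s_i\quad\text{and}\quad P_i\subseteq D_i\sd C_i\qquad(i\in I).
\end{equation}
The search starts from $I=\emptyset$ and processes a state as follows.

\begin{enumerate}
\item For each $i\in I$, find $E_i\in\cD$ with $|E_i\sd C_i|=s_i$ and $P_i\subseteq E_i\sd C_i$. This is a call to the exact extension oracle with $C=C_i$, $r=s_i$, $X=P_i\setminus C_i$, and $Y=P_i\cap C_i$. If some call returns $\bot$, abandon the state.
\item Run the sparsifier, and look in its output for a set $K$ with $|K\sd E_i|>r_i$ for all $i\in I$. If there is none, stop the whole algorithm and accept.
\item Otherwise fix one such $K$, and recurse on each state obtained by one of these changes:
\begin{enumerate}
\item for some $i\in[k]\setminus I$ and $s\in\{0,\dots,r_i\}$, add $i$ to $I$ with the triple $(K,s,\emptyset)$;
\item for some $i\in I$ with $|P_i|<s_i$ and $|K\sd C_i|\leq2d$, add to $P_i$ one element of $(K\sd C_i)\setminus P_i$.
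\end{enumerate}
\end{enumerate}
If all the searches finish without accepting, the algorithm rejects.

\begin{lemma}\label{lem:clu}
The algorithm processes at most $M:=(4q)^q$ states, and each call in Step 1 has $r+|X|+|Y|\leq2d$. It accepts every yes-instance, and it accepts a no-instance with probability at most $M\delta$.
\end{lemma}
\begin{proof}
We always have $|P_i|\leq s_i\leq d$, which bounds the oracle arguments. Each change increases $\sum_{i\in I}(1+|P_i|)$ by one, so the recursion has depth at most $k(d+1)\leq q$. A state has at most $k(2d+1)<2q$ children. Thus each of the at most $(d+1)^k\leq2^q$ searches has at most $(2q)^q$ states.

In a no-instance, the balls $\cB(E_i,r_i)$, $i\in I$, never cover $\cD$. Hence the demand $(E_i,r_i+1)_{i\in I}$ is feasible, and each execution of Step 2 accepts with probability at most $\delta$.

In a yes-instance, fix a solution $\cB(D_1,r_1),\dots,\cB(D_k,r_k)$ and consider the search with these radii. Call a state \emph{correct} if it satisfies~\eqref{eq:guess}. The initial state is correct, and a correct state is never abandoned in Step 1. As the depth is finite, it suffices to show that a correct state that reaches Step 3 has a correct child.

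Since $K\in\cD$, there is an $i$ with $|K\sd D_i|\leq r_i$. If $i\notin I$, change (a) with $s=|K\sd D_i|$ gives a correct child. If $i\in I$, then $|K\sd C_i|\leq r_i+s_i\leq2d$. The sets $A:=D_i\sd C_i$, $B:=E_i\sd C_i$, and $F:=K\sd C_i$ satisfy $|A|=|B|=s_i$ and
\[
|A\sd F|=|D_i\sd K|\leq r_i<|E_i\sd K|=|B\sd F|.
\]
By~\eqref{eq:closer}, there is an $e\in(A\cap F)\setminus B$. As $P_i\subseteq A\cap B$, we have $e\notin P_i$ and $|P_i|<s_i$. So change (b) can add $e$ to $P_i$, and this child is correct.
\end{proof}

\section{Framework for the Parameter $k+\ell$}\label{sec:small}

In this section, we prove Theorem~\ref{thm:small}. Start with $\cK:=\emptyset$ and run $\textsc{Branch}(r,\emptyset)$ for each $r\in\{0,\dots,\ell\}$.

\begin{quote}
$\textsc{Branch}(r,Y)$: Call the exact empty extension oracle on $(r,Y)$. If it returns a set $K$, add $K$ to $\cK$. If moreover $|Y|<k\ell$, run $\textsc{Branch}(r,Y\cup\{e\})$ for each $e\in K$.
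\end{quote}

Each of the $\ell+1$ trees has depth at most $k\ell$ and at most $\ell$ children per node. So both the number of calls and $|\cK|$ are at most $(\ell+1)^{k\ell+1}$.

\begin{lemma}\label{lem:tree}
Every feasible demand is met by a member of $\cK$.
\end{lemma}
\begin{proof}
Let $D\in\cD$ meet the demand $(F_i,z_i)_i$, and put $Z:=(\bigcup_iF_i)\setminus D$, so that $|Z|\leq k\ell$. Among the executed calls $\textsc{Branch}(|D|,Y)$ with $Y\subseteq Z$, take one with $|Y|$ largest. Since $D$ is a valid answer, the oracle returns some set $K$. Suppose $|K\sd F_i|<|D\sd F_i|$ for some $i$. Then~\eqref{eq:closer} gives an $e\in K\cap Z$. As $K$ avoids $Y$, we have $e\notin Y$ and $|Y|<|Z|\leq k\ell$. Hence $\textsc{Branch}(|D|,Y\cup\{e\})$ is executed, contrary to the choice of $Y$. Therefore $K$ meets the demand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Compute $\cK$ once. By Lemma~\ref{lem:tree}, always returning $\cK$ is a deterministic pointwise sparsifier with error $0$, and its size does not depend on $d$. Lemma~\ref{lem:div} now solves diversification. For clustering we may assume $d\leq2\ell$, because a ball of radius $2\ell$ around any member covers $\cD$. Lemma~\ref{lem:clu} then gives the claim.
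\end{proof}

\section{Framework for the Parameter $k+d$}\label{sec:large}

In this section, we prove Theorem~\ref{thm:large}. A subset of $\{-1,1\}^U$ is \emph{increasing} if it is closed under changing a coordinate from $-1$ to $1$. The Harris--Kleitman inequality~\cite{harris,kleitman} states that, under the uniform distribution, increasing events $\mathcal{A}_1,\dots,\mathcal{A}_m$ satisfy $\Pr[\bigcap_i\mathcal{A}_i]\geq\prod_i\Pr[\mathcal{A}_i]$.

\begin{lemma}\label{lem:key}
Fix a feasible demand and choose $w\in\{-1,1\}^U$ uniformly at random. With probability at least $2^{-q}$, every maximizer $K$ of $w$ over $\cD$ meets the demand.
\end{lemma}
\begin{proof}
Fix $D\in\cD$ that meets the demand $(F_i,z_i)_i$, and put $S_i:=D\sd F_i$, so that $|S_i|\geq z_i$. Let $\sigma_e:=w_e$ for $e\in D$ and $\sigma_e:=-w_e$ for $e\notin D$. Then $\sigma$ is also uniform on $\{-1,1\}^U$, and every maximizer $K$ satisfies
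\[
|K\sd F_i|\ \geq\ w(K)-w(F_i)\ \geq\ w(D)-w(F_i)\ =\ \sigma(S_i).
\]
Choose $T_i\subseteq S_i$ with $|T_i|=z_i$. We have $\sigma=1$ on all of $T_i$ with probability $2^{-z_i}$. Independently, $\sigma(S_i\setminus T_i)\geq0$ with probability at least $1/2$, by symmetry. Thus $\Pr[\sigma(S_i)\geq z_i]\geq2^{-(z_i+1)}$. The events $\{\sigma(S_i)\geq z_i\}$ are increasing, so they hold together with probability at least $2^{-\sum_i(z_i+1)}\geq2^{-q}$.
\end{proof}

The correlation inequality serves only to improve the running time. To avoid it, let $T:=\bigcup_iT_i$ and, as in~\cite{kumabe}, split $U\setminus T$ into at most $2^k$ classes according to membership in the sets $S_i$. With probability at least $2^{-k(d+1)-2^k}$, we have $\sigma=1$ on $T$ and a nonnegative sum on every class, and then $\sigma(S_i)\geq z_i$ for all $i$. This weaker bound already gives FPT algorithms.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
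Call the $(-1,1)$-optimization oracle on $N:=\lceil2^q\ln(1/\delta)\rceil$ independent uniform weight vectors, and output the answers. By Lemma~\ref{lem:key}, the probability that no answer meets a fixed feasible demand is at most $(1-2^{-q})^N\leq\delta$. So this is a pointwise sparsifier of size $N$ and error $\delta$.

For (a), apply Lemma~\ref{lem:div} with $\delta=1/(3k)$. This makes $kN=2^{O(q)}$ calls and tests at most $N^k=2^{O(kq)}$ tuples. For (b), apply Lemma~\ref{lem:clu} with $\delta=1/(3M)$. This makes at most $MN$ optimization calls and $kM$ extension calls, and both these numbers and the running time are $q^{O(q)}$.
\end{proof}

\section{Limits of the Exact Empty Extension Oracle}\label{sec:counter}

In this section, we show that the exact empty extension oracle can conceal the only good center.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $k=1$ and $d=\ell=2$; the two clustering problems then coincide. Suppose an algorithm uses only queries with $|Y|\leq c$ for these parameters. Let $U$ consist of two elements $a,b$ and a set $W$ of $c+2$ further elements, and define
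\[
\cD_0:=\bigl\{\{a,x\},\{b,x\}:x\in W\bigr\},\qquad\cD_1:=\cD_0\cup\bigl\{\{a,b\}\bigr\}.
\]
The family $\cD_1$ is a yes-instance, with center $\{a,b\}$. The family $\cD_0$ is a no-instance, because $|\{a,x\}\sd\{b,y\}|=4$ whenever $x\neq y$.

If $\{a,b\}$ is a valid answer to a query with $|Y|\leq c$, then so is $\{a,x\}$ for any $x$ in the nonempty set $W\setminus Y$. Hence, on such queries, an oracle for $\cD_0$ is also a valid oracle for $\cD_1$. With this oracle, the algorithm accepts the two instances with the same probability, so it cannot be correct on both.
\end{proof}

\end{document}
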